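# Functoriality of the tangent Lie algebra

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction. 2. Étale maps. 3. Regular chains. 4. Extension to all chains. 5. Divided powers. 6. Homotopical operads. 7. Strict functors.

## 1. Introduction

**1.1.** Fix a commutative ring $k$ and an operad $\mathcal O$ in unbounded complexes of $k$-modules. The derivations of a cofibrant $\mathcal O$-algebra $A$ form a dg Lie algebra $T_A=\operatorname{Der}(A,A)$, its tangent Lie algebra. A map $f:A\to B$ does not carry derivations to derivations. It only gives two maps of complexes
$$T_A\xrightarrow{\ f_*\ }\operatorname{Der}(A,B)\xleftarrow{\ f^*\ }T_B .$$
Nevertheless, the main theorem of Hinich's paper [H, 8.5.3] states that for a $\Sigma$-split operad the assignment $A\mapsto T_A$ extends to a functor
$$\mathtt{Hoalg}(\mathcal O)^{\rm iso}\longrightarrow\mathtt{Holie}(k)^{\rm iso}\tag{1}$$
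between the groupoids of isomorphisms of the two homotopy categories.

In this paper we remove the hypothesis on the operad by working with étale maps, and we make the functor homotopy coherent. We then determine exactly the operads for which (1) exists. For all of them, (1) comes from an ordinary functor to dg Lie algebras.

**1.2.** Call a map $f:A\to B$ of cofibrant algebras *étale* if $\operatorname{Der}(B,N)\to\operatorname{Der}(A,N)$ is a quasi-isomorphism for every $B$-module $N$. Let $\mathcal E$ be the category of cofibrant algebras and étale maps. Let $\mathcal L$ be the $\infty$-category obtained from dg Lie $k$-algebras by inverting the quasi-isomorphisms. Its homotopy category is $\mathtt{Holie}(k)$.

**1.2.1. Theorem.** *For any commutative ring $k$ and any operad $\mathcal O$, the assignment $A\mapsto T_A$ extends to a functor of $\infty$-categories $T:\mathcal E\to\mathcal L$ with the following properties.*

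1. *On regular chains of maps (see 3.1), $T$ is given by the Lie algebras of compatible derivations. This determines $T$ up to a contractible space of choices.*
2. *For each étale $f:A\to B$, the morphism $T(f)$ is represented by Lie algebra maps $T_A\leftarrow L\to T_B$, the first a surjective quasi-isomorphism. Its image in the derived category $D(k)$ is $(f^*)^{-1}f_*$.*
3. *$T(f)$ is invertible if and only if $f_*$ is a quasi-isomorphism. This holds whenever the étale map $f$ is a weak equivalence.*

Over a $\Sigma$-split operad every weak equivalence of cofibrant algebras is étale, and $T$ induces Hinich's functor. The theorem also covers operads with no transferred model structure, and maps that are not weak equivalences. An example of both is the commutative operad over $\mathbb F_p$ with the endomorphism $x\mapsto x+x^p$ of $\mathbb F_p[x]$.

Some restriction on the maps is unavoidable. For the trivial operad over $\mathbb Q$, a functor defined on all maps would make $\mathfrak{gl}_2$ a retract of $\mathfrak{gl}_3$.

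**1.3.** A *disc* is a complex $k\xrightarrow{\rm id}k$ placed in two adjacent degrees. Write $F$ for the free algebra functor. Call $\mathcal O$ *homotopical* if $F(V)\to F(V\oplus D)$ is a quasi-isomorphism for every disc $D$ and every finitely generated free graded module $V$ with zero differential. This condition involves only the $\Sigma_n$-complexes $\mathcal O(n)$.

**1.3.1. Theorem.** *The following conditions on $\mathcal O$ are equivalent.*

* (a) *$\mathcal O$ is homotopical.*
* (b) *Every weak equivalence of cofibrant algebras is étale.*
* (c) *There is a functor (1) sending each cofibrant $A$ to $T_A$.*
* (d) *There is an ordinary functor $\mathbb T$ from all algebras and weak equivalences to dg Lie algebras and quasi-isomorphisms, with $\mathbb T(A)\cong T_A$ in $\mathtt{Holie}(k)$ for cofibrant $A$.*
* (e) *For every weak equivalence $A\to B$ of cofibrant algebras, the $k$-modules $H^1(T_A)$ and $H^1(T_B)$ are isomorphic.*

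Strict functoriality holds for étale maps as well.

**1.3.2. Theorem.** *Let $\mathcal O$ be homotopical and let $A:I\to\mathcal E$ be a small diagram. There is an ordinary functor $\mathbb T$ from $I$ to dg Lie algebras, with surjective quasi-isomorphisms $\mathbb T(i)\to T_{A_i}$, which is equivalent to $T\circ A$ as a functor to $\mathcal L$.*

We do not know whether this last statement holds for non-homotopical operads.

**1.4.** Over a general ring, dg Lie algebras have no transferred model structure, and for a general operad neither do $\mathcal O$-algebras. We therefore work directly with Lie algebras of derivations.

Sections 2 and 3 define $T$ on a simplicial subset of the nerve of $\mathcal E$. Section 4 proves that this subset is categorically equivalent to the whole nerve. Section 5 completes the proof of Theorem 1.2.1, using vector fields on a contractible Hopf algebra with divided powers. The other two theorems are proved in Sections 6 and 7.

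**1.5.** The tangent Lie algebra goes back to Schlessinger and Stasheff [SS]. The Lie algebra of derivations compatible with a surjection or a cofibration is the tool of [H, §8], and our regular chains generalize it.

In characteristic zero much more is known. Derivations of resolved sheaves and diagrams are studied by Hinich [H2], Manetti and Meazzini [MM], and Lepri and Manetti [LM]. Section 7 borrows the idea of resolving a whole diagram. For $\infty$-categorical descriptions of tangent Lie algebras, also in characteristic zero, see Hennion [He] and Farr [Fa].

In positive characteristic, Brantner and Mathew [BM] describe formal moduli problems by partition Lie algebras. That is a different structure from the strict bracket of derivations considered here.

Semi-model structures on algebras over $\Sigma$-cofibrant operads are due to Spitzweck [Sp]. Section 4 is in the spirit of the gluing theorems of Deligne and of Liu and Zheng [LZ], although it does not use them. The acyclic algebra of Section 5 is the classical one of Cartan and Tate.

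**1.6. Notations.** Modules over an algebra $A$ are dg modules over its enveloping algebra $U(A)$. Derivations are as in [H, 7.2]; they vanish on the image of $\mathcal O(0)$. The symbol $\operatorname{Hom}$ denotes the complex of maps.

Weak equivalences are quasi-isomorphisms, and acyclic fibrations are surjective weak equivalences. Cofibrations are the maps with the left lifting property with respect to acyclic fibrations.

The construction in [H, 2.2.4] factors any map, functorially and for any operad, as a standard cofibration followed by an acyclic fibration. A standard cofibration is a successive adjunction of variables killing cycles. Thus cofibrations are retracts of standard ones. They are injective, since a standard cofibration splits as a map of graded algebras.

Two facts about complexes are used throughout. The pullback of a quasi-isomorphism along a surjection is a quasi-isomorphism. Acyclic fibrations are stable under pullbacks, products and limits of towers.

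Categories are identified with their nerves, taken in a larger universe when necessary. A map of simplicial sets $X\to X'$ is a *localization* at a set of edges if, for each quasi-category $Z$, the functor $\operatorname{Fun}(X',Z)\to\operatorname{Fun}(X,Z)$ is fully faithful with essential image the functors inverting these edges.

## 2. Étale maps

In Sections 2–5 the operad is arbitrary.

### 2.1. Lifting derivations

**2.1.1. Lemma.**

1. *If $A\to B$ is a cofibration and $N\to N'$ is a surjection of $B$-modules, then the map*
$$\operatorname{Der}(B,N)\to\operatorname{Der}(A,N)\times_{\operatorname{Der}(A,N')}\operatorname{Der}(B,N')$$
*is surjective.*
2. *If $B$ is cofibrant, $\operatorname{Der}(B,-)$ is exact and preserves quasi-isomorphisms.*

*Proof.* Closed derivations $B\to N$ of degree zero are the algebra sections of the square-zero extension $B\ltimes N\to B$. Arbitrary derivations of degree $m$ are the sections of $B\ltimes\operatorname{Hom}(D,N)\to B$, where $D$ is the disc generated by an element $e$ of degree $m$. The map
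$$B\ltimes\operatorname{Hom}(D,N)\to B\ltimes\operatorname{Hom}(D,N')$$
is an acyclic fibration, so the lifting property gives (1). Exactness in (2) is the case where $A$ is initial.

If $N$ is acyclic, then $\operatorname{Hom}(D,N)\to\operatorname{Hom}(k\,de,N)$ is an acyclic fibration. Lifting sections along it shows that every closed derivation $B\to N$ is a boundary. Applying this to cones finishes the proof. ∎

### 2.2. Free extensions

A *free extension* is a map $A\to A\amalg F(M)$, where $M$ is a direct sum of discs. It is a cofibration, but need not be a weak equivalence. For a complex $X$, let $M(X)\to X$ be the tautological surjection from the sum of discs indexed by the homogeneous elements of $X$.

**2.2.1. Lemma.** *Let $A\xrightarrow{f}B\xrightarrow{g}C$ be maps of cofibrant algebras, with $f$ étale.*

1. *The map $g$ is étale if and only if $gf$ is.*
2. *Free extensions of $A$ are étale. Consequently $f$ is a free extension followed by an étale surjection.*
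3. *The morphisms $\tau(f)=(f^*)^{-1}f_*$ define a functor $\tau:\mathcal E\to D(k)$.*

*Proof.* Claim (1) is the two-out-of-three property. For (2), use
$$\operatorname{Der}(A\amalg F(M),N)=\operatorname{Der}(A,N)\oplus\operatorname{Hom}(M,N)$$
and factor $f$ through $A\amalg F(M(B))$. Claim (3) holds because precomposition with $f$ commutes with postcomposition with $g$. ∎

### 2.3. Diagrams

For a diagram of algebras $A_\bullet$ and a diagram of modules $N_\bullet$ over it, $\operatorname{Der}(A_\bullet,N_\bullet)$ is the complex of families of derivations commuting with all the arrows. We put $T_{A_\bullet}=\operatorname{Der}(A_\bullet,A_\bullet)$. This is a dg Lie algebra, and restriction to a subdiagram is a Lie algebra map. In particular, a map $f:A\to B$ has a Lie algebra $T_f\subset T_A\times T_B$.

**2.3.1. Lemma.** *Let $A_\bullet=(A_0\to\dots\to A_n)$ be a chain in $\mathcal E$, and let $N_\bullet$ be a chain of modules over it with surjective arrows.*

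1. *The map $\operatorname{Der}(A_\bullet,N_\bullet)\to\operatorname{Der}(A_0,N_0)$ is a quasi-isomorphism.*
2. *If $A'_\bullet\to A_\bullet$ is a map of chains in $\mathcal E$ whose components are étale cofibrations, then $\operatorname{Der}(A_\bullet,N_\bullet)\to\operatorname{Der}(A'_\bullet,N_\bullet)$ is an acyclic fibration.*

*Proof.* The complex $\operatorname{Der}(A_\bullet,N_\bullet)$ is the pullback of
$$\operatorname{Der}(A_0,N_0)\to\operatorname{Der}(A_0,N_1)\leftarrow\operatorname{Der}(A_{\ge1},N_{\ge1}).$$
The first map is surjective. The second is a quasi-isomorphism, by induction on $n$ and because $A_0\to A_1$ is étale. This gives (1).

The map in (2) is a quasi-isomorphism by (1). It is surjective because 2.1.1(1) lets us extend a compatible family one term at a time, starting from the last. ∎

## 3. Regular chains

The aim of this section is to define $T$ on the chains whose derivations already have the right homotopy type.

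### 3.1. Definition

For a chain $\sigma=(A_0\to\dots\to A_n)$ in $\mathcal E$ and $s\le t$, let $A_{s,t}$ be the image of $A_s\to A_t$. These algebras form a triangular diagram, with surjections $A_{s,t}\to A_{s,t+1}$ and inclusions $A_{s-1,t}\subset A_{s,t}$.

The chain is *regular* if this diagram lies in $\mathcal E$ and its inclusions are cofibrations.

Regular chains form a simplicial subset $S\subset\mathcal E$. It contains every chain of étale surjections and every chain of étale cofibrations.

**3.1.1. Proposition.** *For a regular chain $\sigma$, the projection $T_\sigma\to T_{A_0}$ is a quasi-isomorphism.*

*Proof.* Let $L_s$ be the Lie algebra of derivations of the subdiagram formed by the $A_{s',t}$ with $s'\le s$. Compatible derivations preserve images, so $L_n=T_\sigma$. The map $L_0\to T_{A_0}$ is a quasi-isomorphism by 2.3.1(1). For $s>0$, the map $L_s\to L_{s-1}$ is a pullback of
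$$\operatorname{Der}(A_{s,\ge s},A_{s,\ge s})\to\operatorname{Der}(A_{s-1,\ge s},A_{s,\ge s}),$$
which is an acyclic fibration by 2.3.1(2). ∎

### 3.2. The functor on $S$

Let $\Delta/X$ denote the category of simplices of a simplicial set $X$. We use the following theorem of Joyal, which is [St, Theorem 1.3] applied to $X^{\rm op}$.

**3.2.1. Theorem.** *The first vertex map $(\Delta/X)^{\rm op}\to X$ is a localization at the arrows $\sigma\to\sigma u$ with $u(0)=0$.*

The assignment $\sigma\mapsto T_\sigma$ is a functor from $(\Delta/S)^{\rm op}$ to dg Lie algebras. By 3.1.1 it sends these arrows to quasi-isomorphisms. Hence it descends, uniquely up to contractible choice, to a map
$$T_S:S\longrightarrow\mathcal L .$$
On a regular edge $f:A\to B$, the morphism $T_S(f)$ is represented by $T_A\leftarrow T_f\to T_B$. Its image in $D(k)$ is therefore $\tau(f)$. For the maps considered in [H, 8.2 and 8.3], this is Hinich's morphism.

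## 4. Extension to all chains

### 4.1. Statement

**4.1.1. Theorem.** *The inclusion $S\subset\mathcal E$ is a categorical equivalence.*

It follows that $\operatorname{Fun}(\mathcal E,\mathcal L)\to\operatorname{Fun}(S,\mathcal L)$ is a trivial Kan fibration. We define $T$ to be the essentially unique extension of $T_S$. This is the precise meaning of Theorem 1.2.1(1).

The proof of 4.1.1 is given in 4.4.

### 4.2. Factoring a chain

Let $\mathcal P_n$ be the set of nonempty subsets of $[n]=\{0,\dots,n\}$. Put $U\le U'$ if $\min U\le\min U'$ and every element of $U$ greater than $\min U'$ belongs to $U'$. This is a partial order, in which the singletons form a copy of $[n]$.

For a chain $\sigma=(A_0\to\dots\to A_n)$ in $\mathcal E$, put
$$P_U=A_{\min U}\amalg F\Big(\bigoplus_{l\in U,\ l>\min U}M(A_l)\Big).$$
For $U\le U'$ with $j=\min U'$, define $P_U\to P_{U'}$ as follows:

* on $A_{\min U}$ it is the given map to $A_j$;
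* on $M(A_l)$ with $l\le j$ it is $M(A_l)\to A_l\to A_j$;
* on $M(A_l)$ with $l>j$ it is the identity.

These maps are compatible with composition, and they are étale by 2.2.1. We obtain a functor $\mathcal P_n\to\mathcal E$ extending $\sigma$. For $n=1$, the chain $\{0\}<\{0,1\}<\{1\}$ gives the factorization in 2.2.1(2).

The construction commutes with passage to faces of $\sigma$. Let $\mathcal P$ be the simplicial set obtained by taking one copy of $\mathcal P_n$ for each $n$-simplex of $\mathcal E$, degenerate or not, and gluing along the face maps. It comes with a map $P:\mathcal P\to\mathcal E$. An $r$-simplex of $\mathcal P$ has a unique presentation
$$c=(\sigma;\,U_0\le\dots\le U_r),\qquad \sigma\in\mathcal E_n,\quad U_0\cup\dots\cup U_r=[n].$$
Write $i_t=\min U_t$. An index $u$ is *defective* if $i_t\notin U_u$ for some $t>u$. Let $Y\subset\mathcal P$ be the simplicial subset of those $c$ for which $\sigma$ is regular or no index is defective.

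**4.2.1. Lemma.** *The map $P$ sends $Y$ into $S$.*

*Proof.* Let $c\in Y$. For $s\le t$ put $m=m(s,t)=\max(U_s\cap[0,i_t])$. The image of $P_{U_s}\to P_{U_t}$ coincides with the image of
$$B_{s,t}=A_{m,i_t}\amalg F\Big(\bigoplus_{l\in U_s,\ l>i_t}M(A_l)\Big)\longrightarrow P_{U_t}.$$
When $s$ increases, $m(s,t)$ does not decrease and the set $\{l\in U_s\mid l>i_t\}$ does not shrink.

Either $\sigma$ is regular, or $m(s,t)=i_t$ for all $s\le t$. In both cases the $B_{s,t}$ are cofibrant and the maps $B_{s-1,t}\to B_{s,t}$ are cofibrations. As cofibrations are injective and $B_{t,t}=P_{U_t}$, the algebra $B_{s,t}$ is itself the image in question. Finally, every $B_{s,t}$ is étale under $A_0$, so all the maps between them are étale by 2.2.1(1). ∎

### 4.3. Filling horns

**4.3.1. Lemma.** *The inclusion $Y\subset\mathcal P$ is inner anodyne.*

*Proof.* Step 1. We pair off the nondegenerate simplices outside $Y$. Let $c=(\sigma;U_0<\dots<U_r)$ be one of them, and let $u$ be its largest defective index. Define its *pivot* to be
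$$V=U_u\cup\{i_t\mid t>u\}.$$
Then $U_u<V$ because $u$ is defective, and $V\le U_{u+1}$ because $u+1$ is not. Call $c$ *full* if $V=U_{u+1}$.

If $c$ is not full, inserting $V$ after $U_u$ gives a full simplex with the same $\sigma$, $u$ and $V$. We call it the *partner* of $c$.

If $c$ is full, then $i_{u+1}=i_u\in U_u$. So the defect of $u$ is caused by some $t\ge u+2$, and $0<u+1<r$. Deleting $U_{u+1}$ gives a non-full simplex with the same $\sigma$, $u$ and $V$. Thus each full simplex is the partner of exactly one non-full simplex, which is an inner face of it.

Step 2. Give a full simplex the *rank* $(r,u,|V|)\in\mathbb N^3$, and give a non-full simplex the rank of its partner. Order the ranks lexicographically. We claim that for a full simplex $c$ and $t\ne u+1$, the face $d_tc$ lies in $Y$ or has smaller rank than $c$.

This is clear if $d_tc$ is full, since its dimension is $r-1$. Suppose that it is outside $Y$ and not full. Its rank is then $(r,u',|V'|)$ for some $u'$ and $V'$.

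* The case $t<u$ cannot occur, because that face is full.
* If $t=u$, none of the entries after the deleted one is defective. Hence $u'<u$.
* If $t\ge u+2$, then $u'\le u$. If $u'=u$, then $V'\subset V$, and $V'\neq V$ because the face is not full.

This proves the claim. We can therefore attach the full simplices in order of rank, each along its inner horn $\Lambda^r_{u+1}$. ∎

### 4.4. Proof of Theorem 4.1.1

For a simplicial set $X$, let $X_+$ be obtained by forgetting the degeneracies and adjoining them again freely. Let $\epsilon:X_+\to X$ be the counit.

**4.4.1. Theorem** (Tanaka). *The map $\epsilon$ is a localization at the edges of $X_+$ that come from the degenerate edges of $X$.*

This is [Ta, Theorem 1.1] when $X$ is a quasi-category, in particular when it is a simplex. The general case follows by induction on skeleta, since both sides, regarded as marked simplicial sets, preserve colimits and monomorphisms.

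The simplices of $\mathcal P$ made of singletons form a copy of $\mathcal E_+$, on which $P$ equals $\epsilon$. By 4.2.1 we have a commutative diagram
$$\begin{array}{ccccc}S_+&\to&Y&\to&S\\ \downarrow&&\downarrow&&\downarrow\\ \mathcal E_+&\to&\mathcal P&\to&\mathcal E\end{array}$$
whose rows compose to $\epsilon$. Let $Z$ be a quasi-category. We must show that restriction from $\mathcal E$ to $S$ is bijective on equivalence classes of maps to $Z$.

Suppose that $g,g':\mathcal E\to Z$ are equivalent on $S$. Then $gP$ and $g'P$ are equivalent on $Y$, hence on $\mathcal P$ by 4.3.1. So $g\epsilon\simeq g'\epsilon$, and $g\simeq g'$ by 4.4.1.

Now let $h:S\to Z$ be given. Extend $hP|_Y$ to $\mathcal P$ by 4.3.1, and restrict the extension to $\mathcal E_+$. The result agrees with $h\epsilon$ on $S_+$. It thus inverts the edges named in 4.4.1, all of which lie in $S_+$. Hence it is equivalent to $g\epsilon$ for some $g:\mathcal E\to Z$. Applying 4.4.1 to $S$ gives $g|_S\simeq h$. ∎

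## 5. Divided powers

We now prove the remaining parts of Theorem 1.2.1. The difficulty is that when an étale weak equivalence is factored as in 2.2.1(2), the two factors need not be weak equivalences. We get around it by replacing the injection $T_p\to T_P$, attached to a surjection $p:P\to B$, with an acyclic fibration.

### 5.1. A contractible Hopf algebra

Let $E$ be a direct sum of discs with basis $\{e_\alpha,de_\alpha\}$. Put $C=\bigotimes_\alpha C^\alpha$, where
$$C^\alpha=\begin{cases}\Gamma[e_\alpha]\otimes\Lambda[de_\alpha]&\text{if $e_\alpha$ is even},\\ \Lambda[e_\alpha]\otimes k[de_\alpha]&\text{if $e_\alpha$ is odd}.\end{cases}$$
Here $\Lambda[x]=k[x]/(x^2)$, and $\Gamma[e]$ is the divided power algebra with $d\gamma_n(e)=\gamma_{n-1}(e)\,de$. Let $E$ be primitive and put $\Delta\gamma_n(e)=\sum_i\gamma_i(e)\otimes\gamma_{n-i}(e)$. Then $C$ is a commutative and cocommutative dg Hopf algebra.

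It has a weight grading $C=\bigoplus_{n\ge0}C_n$ with $C_0=k$ and $C_1=E$. Each component of $C^\alpha$ of positive weight is a disc. Therefore each $C_n$ with $n>0$ is a contractible complex of free modules.

### 5.2. Vector fields

For $\xi\in\operatorname{Hom}(C,E)$ put $\partial_\xi=\xi*\mathrm{id}_C$, where $*$ is convolution. Since $\xi$ has primitive values and $C$ is cocommutative, $\partial_\xi$ is a coderivation. Its projection to $C_1$ is $\xi$. The coderivation rule for $\partial_\eta$ gives
$$\partial_\xi\partial_\eta=\partial_{\xi\circ\partial_\eta}+\xi*\eta*\mathrm{id}_C .$$
Convolution is graded commutative, so the last term cancels in commutators. Thus the $\partial_\xi$ form a dg Lie algebra $\mathfrak w\cong\operatorname{Hom}(C,E)$. Those vanishing on $1\in C$ form a subalgebra $\mathfrak w^0\cong\operatorname{Hom}(C/C_0,E)$. Both are acyclic, because $E$ is contractible.

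### 5.3. Étale surjections

**5.3.1. Proposition.** *If $p:P\to B$ is an étale surjection, then $T(p)$ is represented by Lie algebra maps $T_P\leftarrow L\to T_B$, the first an acyclic fibration.*

*Proof.* Step 1. Take $E=M(\operatorname{Der}(P,B))$, with its surjection $\pi:E\to\operatorname{Der}(P,B)$, and form $C$ and $\mathfrak w$. The complex $R=\operatorname{Hom}(C,B)$ is an $\mathcal O$-algebra under convolution. The Lie algebra $T_B\times\mathfrak w$ acts on it by derivations, $\mathfrak w$ acting contragrediently.

The algebra $R$ is complete with respect to the ideals $R^n=\prod_{m\ge n}\operatorname{Hom}(C_m,B)$, which are acyclic for $n>0$. We have $R/R^1=B$ and $R/R^2=B\ltimes\operatorname{Hom}(E,B)$. The pair $(p,\pi)$ therefore defines an algebra map $P\to R/R^2$. As $P$ is cofibrant, this lifts to $\psi:P\to R$.

Step 2. The action defines a chain map
$$\theta:\mathfrak w\to\operatorname{Der}(P,R),\qquad\theta(\partial)(a)=\partial\cdot\psi(a).$$
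We claim that it is surjective and maps $\mathfrak w^0$ onto $\operatorname{Der}(P,R^1)$.

If $\xi$ vanishes in weights below $n$, so does $\partial_\xi$, and $\partial_\xi=\xi$ on $C_n$. Hence $\theta(\partial_\xi)$ takes values in $R^n$. Its image in
$$\operatorname{Der}(P,R^n/R^{n+1})=\operatorname{Hom}(C_n,\operatorname{Der}(P,B))$$
is $-\pi\circ\xi|_{C_n}$. Every element of this complex is so obtained, since $\pi$ is surjective and $C_n$ is free as a graded module. The claim follows by choosing the components of $\xi$ one weight at a time.

Step 3. Put
$$L=\{(\delta_P,\delta_B,\partial)\in T_P\times T_B\times\mathfrak w\ \mid\ \psi\circ\delta_P=(\delta_B+\partial)\cdot\psi\}.$$
This is a dg Lie subalgebra. The projection $L\to T_P$ is a pullback of the map $T_B\times\mathfrak w\to\operatorname{Der}(P,R)$, which is surjective by Step 2. That map is also a quasi-isomorphism, because $\mathfrak w$ is acyclic, $R\to B$ is a quasi-isomorphism, and $p$ is étale. So $L\to T_P$ is an acyclic fibration.

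Step 4. Let $L^0\subset L$ be the subalgebra defined by $\partial\in\mathfrak w^0$. Reduction modulo $R^1$ shows that forgetting $\partial$ maps $L^0$ to $T_p$. This map is a pullback of $\mathfrak w^0\to\operatorname{Der}(P,R^1)$, a surjection of acyclic complexes. It is therefore a quasi-isomorphism.

The maps $L\leftarrow L^0\to T_p$ commute with the projections to $T_P$ and $T_B$, and all three projections to $T_P$ are quasi-isomorphisms. Hence $L$ and $T_p$ represent the same morphism. ∎

### 5.4. End of the proof of Theorem 1.2.1

Write an étale map $f:A\to B$ as a free extension $j:A\to P$ followed by an étale surjection $p$. The projection $T_j\to T_A$ is a quasi-isomorphism by 3.1.1 and is surjective by 2.1.1. With $L$ as in 5.3.1, the Lie algebra $L'=T_j\times_{T_P}L$ maps to $T_A$ by an acyclic fibration and represents $T(f)=T(p)T(j)$. The image of $T(f)$ in $D(k)$ is $\tau(p)\tau(j)=\tau(f)$. This proves (2).

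If $f_*$ is a quasi-isomorphism, then so is $L'\to T_B$, and $T(f)$ is invertible. The converse follows by passing to $D(k)$. If $f$ is a weak equivalence, $f_*$ is a quasi-isomorphism by 2.1.1(2). This proves (3). ∎

## 6. Homotopical operads

This section proves the implications (a)⇒(b) and (e)⇒(a) of Theorem 1.3.1.

### 6.1. Examples

One has $(V\oplus D)^{\otimes n}=V^{\otimes n}\oplus Z$, where $Z$ is a complex of $\Sigma_n$-modules that is contractible over $k$. So $\mathcal O$ is homotopical if each $\mathcal O(n)$ is a retract of a complex $X\otimes k\Sigma_n$, or is flat over $k\Sigma_n$ in the sense of [H, 3.4].

The first case includes the $\Sigma$-split operads. The second includes the chains on the little $m$-discs operads. For $m\ge2$ and $k=\mathbb F_p$ these are not $\Sigma$-split, because $H^0(\mathcal O(p))=k$ is not a projective $k\Sigma_p$-module.

The commutative operad over $\mathbb F_p$ is not homotopical: for even $e$, the cycle $e^p\in F(D)$ is not a boundary.

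### 6.2. Weak equivalences

**6.2.1. Lemma.** *If $\mathcal O$ is homotopical, every free extension of a cofibrant algebra $A$ is a weak equivalence.*

*Proof.* We use a filtration argument as in [H, 4.7]. Induction and filtered colimits reduce the claim to the adjunction of one disc $D$. Retracts and filtered colimits reduce it further to a standard cofibrant $A$ with finitely many generators $x_1,\dots,x_r$, each $dx_i$ involving only earlier generators.

Assign positive integer weights to the generators so that $x_i$ is heavier than every monomial of $dx_i$, and give $D$ weight zero. The resulting increasing filtrations are exhaustive and bounded below. The associated graded map of $A\to A\amalg F(D)$ is $F(V)\to F(V\oplus D)$, where $V$ is spanned by the $x_i$ and has zero differential. This is a quasi-isomorphism by assumption. ∎

**6.2.2. Proposition.** *If $\mathcal O$ is homotopical, every weak equivalence $f:A\to B$ of cofibrant algebras is étale.*

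*Proof.* Suppose first that $f$ is a cofibration. Write $f=pj$ with $j$ a free extension and $p$ surjective. By 6.2.1, $p$ is an acyclic fibration, so it has a section under $A$. For each $B$-module $N$, restriction of $N$-valued derivations along $f$ is then a retract of restriction along $j$. Thus $f$ is étale.

In general, factor $(f,\mathrm{id}):A\amalg B\to B$ as a cofibration $A\amalg B\to C$ followed by an acyclic fibration $q$. The maps $A\to C$ and $B\to C$ are étale by the first case. By 2.2.1(1), $q$ is étale, and so is $f$. ∎

### 6.3. The converse

**6.3.1. Proposition.** *If $\mathcal O$ is not homotopical, there is a cofibrant algebra $A$ with the following property. For every set $X$ there is a weak equivalence $A\to B$, with $B$ cofibrant, such that $H^1(T_B)$ has at least $2^{|X|}$ elements.*

*Proof.* Step 1. Fix a disc $D$ for which the condition of 1.3 fails. For any algebra $A$, grade $A\amalg F(D)$ by giving $A$ weight $0$ and $D$ weight $1$. The component of weight $n$ is an $A$-module, which we denote by $J_n(A)$.

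Let $n>0$ be minimal such that $J_n(A')$ is not acyclic for some cofibrant $A'$. Then $n\ge2$, since $J_1(A')=U(A')\otimes D$ is contractible.

Put $A=A'\amalg F(D)$ and $U=U(A)$. The map $A\amalg F(D)\to A$ identifying the two copies of $D$ restricts to a map of $A$-modules $\mu:J_n(A)\to A$. Its composite with $J_n(A')\to J_n(A)$ is the inclusion of the direct summand $J_n(A')$ of the complex $A$. Hence $\mu$ is nonzero on cohomology, and so nonzero in the derived category $D(U)$.

Step 2. Grade $A\amalg F(D^{\oplus X})$ by the free commutative monoid on $X$. Call a weight *small* if it has the form $mx$ with $x\in X$ and $0\le m<n$. For each homogeneous cycle whose weight is not small, adjoin a variable of the same weight killing it. Repeat this countably many times, and let $B$ be the resulting cofibrant algebra.

The components of small weight are unchanged. All components of nonzero weight are acyclic: the small ones by minimality of $n$, the others by construction. So the inclusion $A\to B$ and the projection $B\to A$ onto weight zero are weak equivalences. In particular $H(T_B)\cong H(\operatorname{Der}(B,A))$.

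Step 3. Since $B$ acts on $A$ through weight zero, the Leibniz identity for a map $B\to A$ holds weight by weight. Thus $\operatorname{Der}(B,A)$ is a product over the weights $w$. For $w\neq0$, the factor consists of the $U$-linear maps $B_w\to A$ that vanish on all operations having at least two arguments of nonzero weight.

For $w=nx$, the values of these operations span $J_n(A)\subset B_{nx}$. The quotient $Q_x=B_{nx}/J_n(A)$ is a semi-free $U$-module on the new variables of weight $nx$. As $B_{nx}$ is acyclic, $Q_x\cong J_n(A)[1]$ in $D(U)$. Therefore $H^1\operatorname{Hom}_U(Q_x,A)$ is the group of morphisms $J_n(A)\to A$ in $D(U)$, which is nonzero by Step 1. The product of these groups over $x\in X$ is a direct factor of $H^1(T_B)$. ∎

## 7. Strict functors

In 7.1–7.4 the operad is homotopical and $A:I\to\mathcal E$ is a small diagram. We construct the functor of Theorem 1.3.2, and then finish the proof of Theorem 1.3.1.

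### 7.1. Resolving the diagram

Let $J$ be the category whose objects are the simplices $\sigma:[n]\to I$, with an arrow $\sigma\to\sigma u$ for each injective monotone map $u$. Let $v:J\to I$ be the functor $\sigma\mapsto\sigma(0)$.

We define a diagram $P$ on $J$ and a map $Av\to P$ by induction on dimension. On vertices put $P_i=A_i$. For $\sigma$ of positive dimension, let $P(\partial\sigma)$ be the limit of $P$ over the proper faces of $\sigma$. Factor the natural map $A_{\sigma(0)}\to P(\partial\sigma)$ as a free extension followed by a surjection:
$$A_{\sigma(0)}\longrightarrow P_\sigma\longrightarrow P(\partial\sigma).$$
The diagram $P$ lies in $\mathcal E$ by 2.2.1, and $Av\to P$ is a weak equivalence by 6.2.1.

For a semisimplicial set $K$ mapping to the nerve of $I$, restrict $P$ to the simplices of $K$. Denote the limit of this diagram by $P(K)$ and its Lie algebra of derivations by $L(K)$. Both constructions take colimits in $K$ to limits.

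Both also take inclusions to surjections. It suffices to check this for $\partial\sigma\subset\sigma$, and for $P$ it holds by construction. An element of $L(\partial\sigma)$ induces a derivation of $P(\partial\sigma)$, which lifts to $P_\sigma$ by 2.1.1(2). In particular, all arrows of the diagram $P$ are surjective, so $P$ maps $J$ into $S$.

### 7.2. Cones

Write $K^\triangleleft$ for the semisimplicial cone on $K$, with the apex as its first vertex.

**7.2.1. Lemma.** *Let $K^\triangleleft$ map to the nerve of $I$, with apex over $i$. Then $P(K^\triangleleft)\to A_i$ and $L(K^\triangleleft)\to T_{A_i}$ are acyclic fibrations.*

*Proof.* The cone is built from its apex by attaching $n$-simplices $\sigma$ along the horns $\Lambda=\Lambda^n_0$. So it is enough to show that the surjections $P_\sigma\to P(\Lambda)$ and $L(\sigma)\to L(\Lambda)$ are quasi-isomorphisms.

The horn is itself a cone of smaller dimension. By induction on $n$, the map $P(\Lambda)\to A_{\sigma(0)}$ is a weak equivalence. So is $P_\sigma\to A_{\sigma(0)}$, being left inverse to a free extension. Hence $N=\operatorname{Ker}(P_\sigma\to P(\Lambda))$ is acyclic.

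Put $\rho=d_0\sigma$ and $N'=\operatorname{Ker}(P_\rho\to P(\partial\rho))$. The map $N\to N'$ is surjective, because $P_\sigma$ surjects onto $P(\partial\sigma)=P(\Lambda)\times_{P(\partial\rho)}P_\rho$. The kernel of $L(\sigma)\to L(\Lambda)$ is the pullback of
$$\operatorname{Der}(P_\sigma,N)\to\operatorname{Der}(P_\sigma,N')\leftarrow\operatorname{Der}(P_\rho,N').$$
The first map is surjective, and the second is a quasi-isomorphism since $P_\sigma\to P_\rho$ is étale. So the kernel is quasi-isomorphic to $\operatorname{Der}(P_\sigma,N)$, which is acyclic. ∎

**7.2.2. Corollary.** *For each simplex $\sigma$, the map $L(\sigma)\to T_{P_\sigma}$ is a quasi-isomorphism. If $\sigma$ is the edge $\mathrm{id}_i$, both maps $L(\sigma)\to T_{A_i}$ are quasi-isomorphisms.*

*Proof.* If $p$ is an acyclic fibration of cofibrant algebras, both projections of $T_p$ are quasi-isomorphisms. This follows from 6.2.2, 3.1.1 and the invertibility of $\tau(p)$. Applying it to $P_\sigma\to A_{\sigma(0)}$ and using 7.2.1 gives the first claim. For the second, apply it also to the map from $P_\sigma$ to the last vertex, which is again left inverse to the free extension. ∎

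### 7.3. The functor

Let $K_i$ be the nerve of the undercategory $i/I$, regarded as a semisimplicial set over $I$. Put
$$\mathbb T(i)=L(K_i).$$
An arrow $i\to j$ induces $K_j\to K_i$ over $I$, and hence $\mathbb T(i)\to\mathbb T(j)$. This makes $\mathbb T$ an ordinary functor to dg Lie algebras.

**7.3.1. Lemma.** *Evaluation $e:\mathbb T(i)\to T_{A_i}$ at the vertex $\mathrm{id}_i$ is an acyclic fibration.*

*Proof.* Surjectivity was proved in 7.1. The object $\mathrm{id}_i$ is initial in $i/I$. Therefore the inclusion $\iota:K_i\to K_i^\triangleleft$ has a retraction $r$ sending the apex to $\mathrm{id}_i$. We use $r$ to regard the cone as lying over $I$.

The map $e$ is the split injection $L(r)$ followed by evaluation at the apex. By 7.2.1, $H(e)$ is injective.

The map $e\circ L(\iota)$ factors as $L(K_i^\triangleleft)\to L(\sigma)\to T_{A_i}$, where $\sigma$ is the edge from the apex to $\mathrm{id}_i$. These two maps are quasi-isomorphisms by 7.2.1 and 7.2.2. So $H(e)$ is surjective. ∎

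### 7.4. Proof of Theorem 1.3.2

It remains to identify $\mathbb T$ with $TA$.

Step 1. Let $c=(\sigma_0\to\dots\to\sigma_r)$ be a chain in $J$. The simplex $\sigma_0$ lifts canonically to $K_{v\sigma_0}$, with first vertex the identity. Restriction gives Lie algebra maps
$$\mathbb T(v\sigma_0)\longrightarrow L(\sigma_0)\longrightarrow T_{Pc},$$
natural in $c\in(\Delta/J)^{\rm op}$. The first is a quasi-isomorphism by 7.2.1 and 7.3.1, and the second by 3.1.1 and 7.2.2.

By 3.2.1 and the definition of $T$, they induce an equivalence $\mathbb Tv\simeq TP$. The weak equivalence $Av\to P$ gives $TAv\simeq TP$ by 1.2.1(3). Hence $\mathbb Tv\simeq TAv$.

Step 2. We show that precomposition with $v$ is fully faithful on functors to $\mathcal L$. The category $J^{\rm op}$ is the full subcategory of nondegenerate simplices in $\Delta/I_+$, and this subcategory is reflective. The reflection $\rho:(\Delta/I_+)^{\rm op}\to J$ is therefore a localization. The composite $v\rho$ equals
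$$(\Delta/I_+)^{\rm op}\to I_+\to I,$$
a composite of the localizations 3.2.1 and 4.4.1. So precomposition with $\rho$ and with $v\rho$ is fully faithful, and the same follows for $v$. Together with Step 1 this gives $\mathbb T\simeq TA$. ∎

### 7.5. Proof of Theorem 1.3.1

Each of (b), (c), (d) implies (e). Proposition 6.3.1 shows that (e) implies (a), and Proposition 6.2.2 that (a) implies (b). Two implications remain.

*(a) implies (c).* By 6.2.1, a map with cofibrant source factors as an acyclic cofibration followed by a surjection. By the proof of 6.2.2, an acyclic cofibration with cofibrant source is a retract of a free extension, so it has the left lifting property for surjections. Thus the algebras form a semi-model category in which every object is fibrant. Its homotopy category is equivalent to the category of cofibrant algebras and left homotopy classes of maps [Sp, §2].

Isomorphisms in this category are represented by weak equivalences, which $T$ sends to isomorphisms. Homotopic weak equivalences have the form $hi_0$ and $hi_1$, where $i_0,i_1:A\to Z$ are the ends of a cofibrant cylinder $q:Z\to A$. All of $h,i_0,i_1,q$ are weak equivalences, and $T(i_0)=T(q)^{-1}=T(i_1)$. Hence $T$ descends to a functor (1). By 3.2, it is Hinich's functor when $\mathcal O$ is $\Sigma$-split.

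*(a) implies (d).* We treat each class of weakly equivalent algebras separately. Choose an infinite cardinal $\kappa$ bounding the cardinalities of $k$, of the $\mathcal O(n)$, and of the cohomology of the algebras in the class. Let $I$ be a small skeleton of the category of members of cardinality at most $\kappa$ and weak equivalences between them. Apply Theorem 1.3.2 to a cofibrant replacement functor $Q:I\to\mathcal E$. The resulting functor $\mathbb T_I$ sends all arrows to quasi-isomorphisms.

Let $A$ be any member of the class. Every subset of $A$ of cardinality at most $\kappa$ lies in a dg subalgebra of cardinality at most $\kappa$ whose inclusion is a weak equivalence. To construct it, first add representatives of all cohomology classes. Then alternate, countably many times, between generating a dg subalgebra and adding primitives for those of its elements that are boundaries in $A$.

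It follows that the category $I/A$ of weak equivalences from objects of $I$ to $A$ is filtered. Put
$$\mathbb T(A)=\operatorname*{colim}_{(i\to A)\in I/A}\mathbb T_I(i).$$
This is functorial in weak equivalences. Each map $\mathbb T_I(i)\to\mathbb T(A)$ is a quasi-isomorphism, so $\mathbb T$ sends all arrows to quasi-isomorphisms. For cofibrant $A$ we obtain $\mathbb T(A)\cong T_{Qi}\cong T_A$ in $\mathtt{Holie}(k)$. ∎

**7.5.1. Remark.** This functor $\mathbb T$ is equivalent to $TQ$ as a functor to $\mathcal L$, and in particular it induces (1). Indeed, both functors invert all arrows and they agree on $I$. The inclusion of $I$ into its class is a weak homotopy equivalence by Quillen's Theorem A, since the categories $I/A$ are filtered.
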